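\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{compress}}
\newtheorem*{introC}{Theorem \ref{closed}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions and Facts}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\guts}{guts}
\newcommand{\voct}{V_{\mathrm{oct}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tK}{\widetilde K}
\newcommand{\tX}{\widetilde X}
\newcommand{\cut}{\backslash\backslash}

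\begin{document}

\title[Volume and Heegaard genus]{Volume and Heegaard genus of hyperbolic $3$-manifolds with geodesic boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBlois and Shalen proved that a compact, orientable hyperbolic $3$-manifold $N$, bounded by a connected totally geodesic surface of genus $2$, has volume greater than $2\voct=7.32\ldots$ whenever its Heegaard genus is at least $5$. We give a short proof in which every estimate can be checked by hand. Using Basmajian's identity and a bound of Miyamoto, we show that if $\vol N\le 7.45$ then the exterior of a shortest return path has compressible boundary. The theorem then follows from Jaco's handle addition lemma and the volume inequality of Agol, Storm and Thurston.
\end{abstract}

\maketitle

\section{Introduction}

By Mostow rigidity, the topology of a compact hyperbolic $3$-manifold $N$ with totally geodesic boundary determines its volume. One therefore expects a manifold of small volume to be uncomplicated by classical standards too. One such standard is the \emph{Heegaard genus} $\Hg(N)$, the least genus of a closed surface splitting $N$ into two compression bodies.

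Suppose that $N$ is orientable and that $\partial N$ is connected of genus $2$. Write $\voct=3.6638\ldots$ for the volume of the regular ideal octahedron. The expectation has been made precise in three steps.
\begin{itemize}
\item Kojima and Miyamoto \cite{KM} showed that the least possible volume is $6.45\ldots$. The manifolds attaining it have Heegaard genus $3$.
\item DeBlois and Shalen \cite{DS1} showed that $\Hg(N)\ge5$ implies $\vol N>6.89$.
\item In \cite{DS2} they raised $6.89$ to $2\voct$.
\end{itemize}
The purpose of this paper is to give a simpler proof of the last result.

\begin{introA}
Suppose that $N$ is a compact, orientable hyperbolic $3$-manifold bounded by a connected totally geodesic surface of genus $2$, and that $\Hg(N)\ge5$. Then $\vol N>2\voct$.
\end{introA}

Let $\lambda$ be a shortest \emph{return path} of $N$, that is, a shortest geodesic arc perpendicular to $\partial N$ at both ends. The proof in \cite{DS2} divides according to whether the universal cover contains a right-angled hexagon with three sides lifting $\lambda$. When there is no such hexagon, volume is collected from a collar and two embedded solids of rotation (``muffins''). The resulting bound is verified by computer on a fine grid of values of the two shortest return lengths. When there is such a hexagon, the proof rests on the theory of trimonic manifolds developed in \cite{DS1}.

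We use neither muffins nor trimonic manifolds, and we do not try to produce that hexagon. The topological half of the argument needs only a compressing disk for the exterior of $\lambda$, and such a disk is much easier to find.

\begin{introB}
Suppose that $N$ is a compact, orientable hyperbolic $3$-manifold bounded by a connected totally geodesic surface of genus $2$, and that $\vol N\le7.45$. Then the exterior of a shortest return path of $N$ has compressible boundary.
\end{introB}

The idea is as follows. A geodesic arc $e$ in $\partial N$ between feet of $\lambda$ determines a return path $\rho(e)$: run along $\lambda$, then $e$, then $\lambda$ again, and straighten. If $\rho(e)=\lambda$, or if two different arcs give the same return path, then one or two hexagons form an essential singular disk in the exterior of $\lambda$. Otherwise the return paths $\rho(e)$ cast disjoint shadows on $\partial N$. Small volume forces $\lambda$ to be short, and then these shadows, together with those of $\lambda$, have more area than $\partial N$.

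Several ingredients are borrowed. The use of hexagons and of area on $\partial N$ goes back to \cite{KM}, and the shadows are Basmajian's \cite{Ba}. The principle that short geodesic arcs either occupy too much room or assemble into useful topology is familiar from the work of Cao--Meyerhoff \cite{CM} and Gabai--Meyerhoff--Milley \cite{GMM} on cusped manifolds. The plan for passing from a compressing disk to Theorem \ref{main} is that of \cite{DS1,DS2}: cut $N$ along an incompressible surface of genus $2$, show that the piece containing $\partial N$ is not a book of $I$-bundles, and apply \cite{AST}. Our contributions are Theorem \ref{compress} and short proofs of the first two steps of that plan, valid for an arbitrary compressing disk. No result of \cite{DS1} or \cite{DS2} is assumed.

Theorem \ref{main} is the step at which a computer enters the following result of \cite{DS2}, so that dependence is removed as well.

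\begin{introC}
A closed, orientable hyperbolic $3$-manifold $M$ of volume at most $\voct/2$ satisfies $\dim H_1(M;\FF_2)\le4$.
\end{introC}

The body of the paper has three parts. The first is geometric. Section \ref{foundations} recalls the results of Miyamoto and Basmajian, Section \ref{hexagons} turns coincidences among the $\rho(e)$ into compressing disks, and Section \ref{shadows} carries out the area count that proves Theorem \ref{compress}. In the second part, Section \ref{background} collects standard facts about $3$-manifolds and Section \ref{dichotomy} proves Theorem \ref{main}. The third part, Section \ref{closedsection}, recalls how Theorem \ref{closed} follows.

\section{Return paths, volume and area}\label{foundations}

\begin{notation}
From now on $N$ is a compact, orientable hyperbolic $3$-manifold whose boundary $\Sigma$ is connected, totally geodesic and of genus $2$. Thus $\area\Sigma=4\pi$. The universal cover $\tN$ is a convex subset of $\HH^3$ bounded by disjoint planes, the \emph{boundary planes}. The common perpendicular segment of two boundary planes is a \emph{short cut}. Its projection to $N$ is a \emph{return path}, and the endpoints of either are its \emph{feet}. The length of a path $\gamma$ is written $|\gamma|$.

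Fix a shortest return path $\lambda$ and set $\ell=|\lambda|$. Any two boundary planes are at distance at least $\ell$. A deck transformation preserving a pair of boundary planes fixes the midpoint of their short cut. Hence
\begin{equation}\label{free}
\text{no non-trivial deck transformation preserves a pair of distinct boundary planes.}
\end{equation}
In particular the two orientations of $\lambda$ are distinct oriented return paths, and $\lambda$ has two distinct feet $p$ and $q$.
\end{notation}

For $0<\theta<\pi/3$, let $\Delta_\theta$ be the regular truncated tetrahedron with dihedral angle $\theta$. Its four truncation triangles have total area $4(\pi-3\theta)$. The length $L(\theta)$ of its internal edges increases with $\theta$, and by \cite[Proposition 1.1]{Mi} we have
\[
\cosh L(\theta)=\frac{\cos\theta}{2\cos\theta-1},\qquad
\vol\Delta_\theta=\voct-3\int_0^\theta L(t)\,dt .
\]
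The minimal volume $6.45\ldots$ found in \cite{KM} is $2\vol\Delta_{\pi/6}$.

\begin{theorem}[Miyamoto {\cite[\S4]{Mi}}]\label{miyamoto}
Let $Y$ be a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary.
\begin{enumerate}
\item If every return path of $Y$ has length at least $L(\theta)$, then
\[
\vol Y\ge\frac{\vol\Delta_\theta}{4(\pi-3\theta)}\,\area\partial Y .
\]
\item We have $\vol Y>\voct\,|\chi(Y)|$.
\end{enumerate}
\end{theorem}

Assertion (1) is also stated in \cite[Proposition 8.1]{Ra}. Assertion (2) is \cite[Theorem 4.2]{Mi}. It is strict here because equality holds only for manifolds built from regular ideal octahedra, and these are not compact.

\begin{lemma}\label{short}
If $\vol N\le7.45$ then $\sinh^2\ell<5/7$.
\end{lemma}

\begin{proof}
We have $\cosh L(\pi/5)=(3+\sqrt5)/4$. Thus $L(\pi/5)<0.77$ and $\sinh^2L(\pi/5)=(3\sqrt5-1)/8<5/7$. Moreover
\[
\vol\Delta_{\pi/5}=\vol\Delta_{\pi/6}-3\int_{\pi/6}^{\pi/5}L(t)\,dt>3.225-\frac{\pi}{10}\cdot0.77>2.98 .
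\]
If $\ell\ge L(\pi/5)$, Theorem \ref{miyamoto}(1) gives $\vol N\ge\frac52\vol\Delta_{\pi/5}>7.45$. So $\ell<L(\pi/5)$.
\end{proof}

We also need the easy half of Basmajian's identity \cite{Ba}. Orthogonal projection to one boundary plane carries the others to pairwise disjoint open disks, their \emph{shadows}. A plane at distance $d$ has a shadow of area $2\pi(\coth d-1)$. The shadows descend to disjoint disks in $\Sigma$, one for each oriented return path. Since $\area\Sigma=4\pi$, we obtain
\begin{equation}\label{basmajian}
\sum_{\rho}\,(\coth|\rho|-1)\le2,
\end{equation}
where $\rho$ ranges over the oriented return paths of $N$.

\section{Hexagons and compressing disks}\label{hexagons}

\begin{definition}\label{chord}
A \emph{chord} is an oriented geodesic path $e$ of positive length in $\Sigma$, not necessarily simple, whose endpoints lie in $\{p,q\}$ and whose interior avoids $\{p,q\}$. We set $u(e)=\sinh^2(|e|/2)$.

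Lift $e$ to a segment $\tilde e$ in a boundary plane $\Pi_0$. Its initial and terminal points are feet of lifts $\mu_1$ and $\mu_2$ of $\lambda$. These lead to boundary planes $\Pi_1$ and $\Pi_2$, which are distinct because two planes have only one short cut. Let $\mu_0$ be the short cut from $\Pi_1$ to $\Pi_2$. The oriented return path to which it projects is denoted $\rho(e)$.
\end{definition}

The plane containing $\mu_1$ and $\mu_2$ is perpendicular to $\Pi_1$ and $\Pi_2$, so it contains $\mu_0$. Thus the $\mu_i$ are alternate sides of a convex right-angled hexagon $H\subset\tN$. The other three sides, one of which is $\tilde e$, make up $H\cap\partial\tN$. The law of cosines for right-angled hexagons gives
\begin{equation}\label{cosines}
\cosh|\rho(e)|=\sinh^2\ell\,\cosh|e|-\cosh^2\ell=2u(e)\sinh^2\ell-1 .
\end{equation}

\begin{lemma}\label{clean}
Any lift of $\lambda$ that meets $H$ is one of $\mu_0,\mu_1,\mu_2$.
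\end{lemma}

\begin{proof}
Let $\mu$ be a lift of $\lambda$, joining boundary planes $Q$ and $Q'$, and suppose $z\in\mu\cap H$. Orthogonal projection to $\Pi_0$ maps $H$ onto $\tilde e$. So if $\mu$ has a foot on $\Pi_0$, that foot lies on $\tilde e$. It is then an endpoint of $\tilde e$, by the definition of a chord, and $\mu$ is $\mu_1$ or $\mu_2$. If $\{Q,Q'\}=\{\Pi_1,\Pi_2\}$ then $\mu=\mu_0$. In the remaining case we may assume that $Q\ne\Pi_0$ and $Q'\notin\{\Pi_0,\Pi_1,\Pi_2\}$. We show that this is impossible.

Work in the hyperboloid model, and represent each boundary plane by its unit normal vector pointing out of $\tN$. If $v$ and $v'$ represent distinct planes at distance $d$, then $\langle v,v'\rangle=-\cosh d$. The feet of their short cut are positive multiples of $v'+(\cosh d)v$ and $v+(\cosh d)v'$. So every point of the short cut is a positive combination of $v$ and $v'$.

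Let $v_0,v_1,v_2,w,w'$ represent $\Pi_0,\Pi_1,\Pi_2,Q,Q'$. Since $H$ is the convex hull of the $\mu_i$, we have
\[
z=aw+a'w'=b_0v_0+b_1v_1+b_2v_2,\qquad a,a'>0,\quad b_i\ge0 .
\]
Set $x=\cosh\ell$. Vectors representing distinct planes have inner product at most $-x$, and equality holds for the pairs $(v_0,v_1)$, $(v_0,v_2)$ and $(w,w')$. Pairing $z$ with $v_0$ and with $w'$ therefore gives
\[
b_0-(b_1+b_2)x\le-(a+a')x,\qquad a'-ax\le-(b_0+b_1+b_2)x .
\]
The first inequality implies $a<b_1+b_2$, and the second implies $b_1+b_2<a$.
\end{proof}

Every lift of $\lambda$ is a side of some such hexagon. Hence distinct lifts are disjoint, and by \eqref{free} the arc $\lambda$ is embedded.

\begin{notation}\label{exterior}
Let $R$ be a regular neighborhood in $N$ of $K=\Sigma\cup\lambda$. The \emph{exterior} of $\lambda$ is $W=\overline{N-R}$. The surface $\partial W$ is connected of genus $3$. The manifold $R$ is a compression body, obtained from $\partial W\times I$ by attaching a $2$-handle along a meridian $m\subset\partial W$ of $\lambda$.
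\end{notation}

\begin{proposition}\label{injective}
If $\partial W$ is incompressible in $W$, then the map $e\mapsto\rho(e)$ is injective on chords, and neither orientation of $\lambda$ lies in its image.
\end{proposition}

\begin{proof}
Let $\tK\subset\tN$ be the preimage of $K$. Assuming that the conclusion fails, we find a disk $D$ and a map $f\colon D\to\tN$ such that $f^{-1}(\tK)=\partial D$ and $f|_{\partial D}$ runs exactly once over some lift $\mu_1$ of $\lambda$.

If some $\rho(e)$ is an orientation of $\lambda$, take $D$ to be the hexagon $H$ of $e$. It has the required properties by Lemma \ref{clean}.

Otherwise there are chords $e\ne e'$ with $\rho(e)=\rho(e')$, and this path is not $\lambda$. Choose lifts of $e$ and $e'$ whose hexagons $H$ and $H'$ share the oriented side $\mu_0$ from $\Pi_1$ to $\Pi_2$. The planes $\Pi_0$ and $\Pi_0'$ containing these lifts are distinct, since the triple $(\Pi_0,\Pi_1,\Pi_2)$ determines the chord. Form $D$ by gluing $H$ to $H'$ along $\mu_0$, and let $f$ be the natural map. As $\mu_0$ is not a lift of $\lambda$, Lemma \ref{clean} shows that $f^{-1}(\tK)=\partial D$. The four short cuts on $\partial D$ join four different pairs of planes, so $f|_{\partial D}$ runs once over $\mu_1$.

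In either case $f|_{\partial D}$ is non-zero in $H_1(\tK)$. Since $\tK$ covers $K$, the projection of this loop is homotopically non-trivial in $K$, and hence in $R$. Now take a circle in the interior of $D$, parallel and close to $\partial D$. Its image in $N$ is a loop in $R-K$ that is non-trivial in $R-K$ but trivial in $N-K$. The pair $(N-K,R-K)$ deformation retracts to $(W,\partial W)$. So $\pi_1(\partial W)\to\pi_1(W)$ is not injective, and $\partial W$ is compressible by the Loop Theorem.
\end{proof}

\section{Too many shadows}\label{shadows}

We first show that there are many short chords. This uses only the area of $\Sigma$. Define
\[
\varphi(u)=\frac{(5-u)^{3/2}}{(1+u)\sqrt u}\quad\text{for }0<u<5,\qquad\varphi(u)=0\quad\text{for }u\ge5 .
\]

\begin{lemma}\label{many}
The sum of $\varphi(u(e))$ over all chords $e$ is at least $\frac{3\pi}2\sqrt6>11.5$.
\end{lemma}

\begin{proof}
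Consider the Voronoi decomposition of $\HH^2$ determined by the preimage of $\{p,q\}$. Let $P_p$ and $P_q$ be the cells of a lift of $p$ and a lift of $q$. Their hyperbolic areas add up to $4\pi$. Draw each cell in the Klein model with its center at the origin, and write $A$ for Euclidean area.

The hyperbolic area density in this model is $\delta(z)=(1-|z|^2)^{-3/2}$. It is at most $8$ exactly on the disk $B=\{|z|^2\le3/4\}$, which has hyperbolic area $2\pi$ and Euclidean area $3\pi/4$. So for $s\in\{p,q\}$,
\[
\area P_s-8A(P_s)=\int_{P_s}(\delta-8)\,dA\ge\int_B(\delta-8)\,dA=-4\pi .
\]
Adding the two inequalities gives $A(P_p)+A(P_q)\le3\pi/2$.

The cell $P_s$ is an intersection of half-planes, one for each chord $e$ starting at $s$. (A point of the preimage that is hidden behind a nearer one contributes a redundant half-plane.) The line bounding the half-plane of $e$ lies at Euclidean distance $t=\tanh(|e|/2)$ from the origin, and $t^2=u/(1+u)$ where $u=u(e)$. If $u\ge5$, this line cuts nothing from the disk $B'=\{|z|^2\le5/6\}$. If $u<5$, it cuts off a segment of Euclidean area
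\[
2\int_t^{\sqrt{5/6}}\sqrt{\tfrac56-r^2}\,dr\le\frac2t\int_t^{\sqrt{5/6}}r\sqrt{\tfrac56-r^2}\,dr=\frac2{3t}\bigl(\tfrac56-t^2\bigr)^{3/2}=\frac{\varphi(u)}{9\sqrt6}.
\]
For each $s$, the disk $B'$ is covered by $P_s$ and these segments. Hence
\[
2\cdot\frac{5\pi}6\le\frac{3\pi}2+\frac1{9\sqrt6}\sum_e\varphi(u(e)),
\]
which is the assertion.
\end{proof}

Next, when $\lambda$ is short, a short chord casts a large shadow.

\begin{lemma}\label{large}
If $\sinh^2\ell<5/7$, then $\coth|\rho(e)|-1>\varphi(u(e))/12$ for every chord $e$.
\end{lemma}

\begin{proof}
Put $u=u(e)$ and $y=\cosh|\rho(e)|$. We may assume $u<5$. By \eqref{cosines} we have $1<y<(10u-7)/7$, so
\[
\coth|\rho(e)|-1=(1-y^{-2})^{-1/2}-1>\frac1{2y^2}>\frac{49}{2(10u-7)^2}.
\]
On $[0.7,5]$ the function $(10u-7)(5-u)^{3/2}$ is largest at $u=2.42$, where its value is $17.2\cdot2.58^{3/2}<72$. Also $10u-7<4(1+u)\sqrt u$, because
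\[
4(1+u)\sqrt u-(10u-7)=\sqrt u\,\bigl(2\sqrt u-\tfrac52\bigr)^2+\bigl(7-\tfrac94\sqrt u\bigr)
\]
and $\sqrt u<3$. Multiplying these two bounds gives $(10u-7)^2\varphi(u)<288$. Therefore
\[
\coth|\rho(e)|-1>\tfrac{49}{576}\,\varphi(u)>\tfrac1{12}\,\varphi(u).\qedhere
\]
\end{proof}

\begin{theorem}\label{compress}
If $\vol N\le7.45$, then $\partial W$ is compressible in $W$.
\end{theorem}

\begin{proof}
By Lemma \ref{short} we have $\sinh^2\ell<5/7$, so $\coth\ell>\sqrt{12/5}>1.54$. Suppose that $\partial W$ is incompressible. By Proposition \ref{injective}, the two orientations of $\lambda$ and the paths $\rho(e)$ are pairwise distinct oriented return paths. Then \eqref{basmajian} and Lemmas \ref{many} and \ref{large} give
\[
2\ge2(\coth\ell-1)+\sum_e(\coth|\rho(e)|-1)>1.08+\frac{11.5}{12}>2,
\]
a contradiction.
\end{proof}

\section{Background on guts and minimal surfaces}\label{background}

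\begin{conventions}\label{conventions}
An \emph{incompressible surface} in a $3$-manifold is closed, orientable and embedded, and its components are $\pi_1$-injective and are not spheres. We write $M\cut S$ for the result of cutting $M$ along $S$, and $DY$ for the double of $Y$.

Let $M$ be closed, orientable and hyperbolic, let $S\subset M$ be a non-empty incompressible surface, and let $Y$ be a component of $M\cut S$. Then $Y$ has a characteristic submanifold \cite{JS,Jo}. The union of those complementary pieces that have negative Euler characteristic is denoted $\guts(Y)$. If $\guts(Y)=\emptyset$, then $Y$ is a \emph{book of $I$-bundles} (see \cite{ACS,CDS}). This means that $Y$ is a union of
\begin{itemize}
\item disjoint \emph{pages}, which are $I$-bundles over compact connected surfaces of negative Euler characteristic and meet $\partial Y$ in their $\partial I$-subbundles, and
\item disjoint \emph{bindings}, which are solid tori,
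\end{itemize}
glued along the vertical boundary annuli of the pages. The pages, bindings and annuli are $\pi_1$-injective. No fiber of a page is homotopic into $\partial Y$ relative to its endpoints. The part of $\partial Y$ outside the pages consists of annuli.
\end{conventions}

\begin{theorem}[Jaco's handle addition lemma \cite{Ja}]\label{jaco}
Let $C$ be a compact, orientable, irreducible $3$-manifold with compressible boundary. Let $m\subset\partial C$ be a simple closed curve such that $\partial C-m$ is incompressible in $C$. Then the boundary of the manifold obtained by attaching a $2$-handle to $C$ along $m$ has no compressing disk.
\end{theorem}

The following proposition is the inequality of Agol, Storm and Thurston. The observation that it is strict for closed manifolds is made in \cite{DS2}, and we repeat the short argument.

\begin{proposition}\label{ast}
Let $S$ be a non-empty incompressible surface in a closed, orientable hyperbolic $3$-manifold $M$. If every component of $M\cut S$ has non-empty guts, then
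\[
\vol M>\voct\,|\chi(\guts(M\cut S))| .
\]
\end{proposition}

\begin{proof}
No component of $M\cut S$ is an $I$-bundle. So no two components of $S$ are parallel, and none bounds a twisted $I$-bundle. It follows from \cite[Theorems 5.1 and 6.2]{FHS} that least-area representatives of the components of $S$, which exist by \cite{SY}, are embedded and disjoint. By \cite[Corollary 5.5]{Wa} we may therefore assume, after an isotopy, that $S$ is minimal.

Each component $Y$ of $M\cut S$ is now a compact hyperbolic manifold with minimal boundary. For such a manifold, Agol, Storm and Thurston \cite[Theorems 7.2 and 9.1]{AST} prove that
\[
\vol Y\ge\tfrac12V_3\|DY\|\ge\voct\,|\chi(\guts Y)|,
\]
and that the first inequality is strict unless $\partial Y$ is totally geodesic. Here $V_3\|\cdot\|$ is simplicial volume. If $\partial Y$ is totally geodesic, then $\guts(Y)=Y$ and Theorem \ref{miyamoto}(2) applies. In both cases $\vol Y>\voct\,|\chi(\guts Y)|$. Now sum over $Y$.
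\end{proof}

The next lemma is also known (compare \cite{CDS}).

\begin{lemma}\label{book}
A book of $I$-bundles $V$ with connected boundary of genus $2$ contains a properly embedded arc $\tau$ whose exterior is a handlebody of genus $3$.
\end{lemma}

\begin{proof}
The Euler characteristics of the pages add up to $\chi(V)=-1$, so there is exactly one page. Let $F$ be its base, and let $\tau$ be the fiber over an interior point. Remove from $F$ a small open disk about this point. What remains can be cut, along disjoint arcs with both ends on the new boundary circle, into a disk and a collar of each component of $\partial F$. The vertical disks over these arcs cut the exterior of $\tau$ into a ball and some solid tori, namely the bindings with collars attached. So the exterior is a handlebody, and its boundary has genus $3$.
\end{proof}

\section{The dichotomy for manifolds with geodesic boundary}\label{dichotomy}

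We return to Notation \ref{exterior}.

\begin{proposition}\label{surface}
Suppose that $\partial W$ is compressible in $W$ and that $W$ is not a handlebody. Then there is a connected surface $T\subset W$ of genus $2$, incompressible in $N$, that cuts $N$ into two pieces $X\supset K$ and $V$. Moreover $W$ is homeomorphic to $V$ with a $1$-handle attached.
\end{proposition}

\begin{proof}
A sphere in $W$ bounds a ball in $N$, and this ball misses the connected set $R\supset\Sigma$. So $W$ is irreducible. Compress $\partial W$ as far as possible. This yields a compression body $C\subset W$ with $\partial_+C=\partial W$, such that $T=\partial_-C$ is incompressible in $W$ \cite{Bo}. Since $W$ is not a handlebody, $T$ is non-empty. Since $\partial W$ is compressible, $C$ is obtained from $T\times I$ by attaching $k\ge1$ one-handles. Set $X=R\cup C$ and $V=\overline{W-C}$. Then $X$ is homeomorphic to $C$ with a $2$-handle attached along $m$.

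We claim that $\partial C-m$ is incompressible in $C$. This is clear for $T$. A compressing disk for $\partial W-m$ would extend through $R$ to a properly embedded disk in $N$, disjoint from $\lambda$, whose boundary is essential in $\Sigma-\{p,q\}$. As $\Sigma$ is incompressible and $N$ is irreducible, this disk would cut off a ball meeting $\Sigma$ in a disk that contains $p$ or $q$. The ball would then contain $\lambda$, so $\lambda$ would be homotopic into $\Sigma$ relative to its endpoints. This is false for a return path, and the claim follows.

By Theorem \ref{jaco}, $T$ is incompressible in $X$. It is also incompressible in $V$, and hence in $N$. As $N$ is compact and hyperbolic, each component of $T$ has genus at least $2$. Now the equation $-4=\chi(\partial W)=\chi(T)-2k$ forces $k=1$ and $\chi(T)=-2$.
\end{proof}

In the situation of Proposition \ref{surface}, let $S$ be the union of $\Sigma$ and the two copies of $T$ in the closed hyperbolic manifold $DN$. This surface is incompressible, and $DN\cut S$ consists of two copies of $X$ and two copies of $V$. In particular \ref{conventions} applies to $X$ and $V$.

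\begin{lemma}\label{guts}
The manifold $X$ has non-empty guts.
\end{lemma}

\begin{proof}
Suppose instead that $X$ is a book of $I$-bundles. Let $\tX$ be a component of the preimage of $X$ in $\tN$. It is simply connected because $T$ is incompressible, and it is tiled by lifts of pages and bindings. Each tile has infinite stabilizer and meets $\partial\tX$ in finitely many components. So some non-trivial deck transformation preserves all of these components, and \eqref{free} shows that
\begin{equation}\label{oneplane}
\text{each tile meets at most one boundary plane of }\tN .
\end{equation}

If a fiber of a page had both ends on $\Sigma$, then by \eqref{oneplane} it would lift to an arc in $\tX$ with both ends on one plane. The fiber would then be homotopic in $X$ into $\Sigma$, relative to its endpoints, contrary to \ref{conventions}. So each page either is a product with one side in $\Sigma$ and the other in $T$, or meets $\partial X$ only in $T$. A page of the first kind contributes equally to $\chi(\Sigma)$ and $\chi(T)$. A page of the second kind contributes a negative amount to $\chi(T)$ and nothing to $\chi(\Sigma)$. Since $\chi(\Sigma)=\chi(T)$, all pages are of the first kind.

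Thus each lifted page meets exactly one boundary plane. Any adjacent lifted binding meets the same plane, along an edge of their common strip. By \eqref{oneplane} and connectedness, $\tX$ meets only one boundary plane. But $\tX$ contains a lift of $\lambda$, which joins two of them.
\end{proof}

\begin{theorem}\label{main}
If $\Hg(N)\ge5$, then $\vol N>2\voct$.
\end{theorem}

\begin{proof}
Assume that $\vol N\le2\voct$. We show that $\Hg(N)\le4$. Since $2\voct<7.45$, Theorem \ref{compress} shows that $\partial W$ is compressible in $W$. If $W$ is a handlebody, then $N=R\cup W$ is a Heegaard splitting of genus $3$. Otherwise let $X$ and $V$ be given by Proposition \ref{surface}.

By Lemma \ref{guts}, $X$ has non-empty guts. If the same were true of $V$, then Proposition \ref{ast}, applied to $S\subset DN$, would give $2\vol N>4\voct$. Hence $V$ is a book of $I$-bundles. Let $\tau\subset V$ be the arc given by Lemma \ref{book}. Identify $W$ with the union of $V$ and a $1$-handle attached away from $\tau$. Then the exterior of $\tau$ in $W$ is a handlebody of genus $4$. The rest of $N$ is the compression body $R$ with a $1$-handle added along $\tau$. So $\Hg(N)\le4$.
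\end{proof}

\section{The consequence for closed manifolds}\label{closedsection}

For completeness we recall how DeBlois and Shalen \cite{DS2} deduce their result on closed manifolds. Nothing in this section is new. Homology has coefficients in $\FF_2$, and a group is \emph{$3$-free} if its subgroups of rank at most $3$ are free. We quote five facts about a closed, orientable hyperbolic $3$-manifold $M$.
\begin{enumerate}
\item[(a)] If $\pi_1(M)$ is $3$-free, then $\vol M>3.08$ \cite[Corollary 9.3]{ACS}.
\item[(b)] The four-sheeted cover $M'$ determined by a subspace of $H_1(M)$ of dimension $n$ and codimension $2$ has $\dim H_1(M')\ge2n+1$ \cite[Lemma 1.5]{SW}.
\item[(c)] If $\dim H_1(M)\ge6$ and $\pi_1(M)$ is not $3$-free, then $M$ contains a connected incompressible surface of genus $2$ \cite[Proposition 8.1]{CS}.
\item[(d)] If $M$ contains such a surface and $\Hg(M)\ge6$, then it contains a connected incompressible surface $S$ with one of two properties \cite[Proposition 13.2]{GS}. Either every component of $M\cut S$ has non-empty guts and $|\chi(\guts(M\cut S))|\ge2$, or $S$ separates $M$ and one side is acylindrical.
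\item[(e)] If $S$ is connected and incompressible, an acylindrical component of $M\cut S$ has a hyperbolic metric with totally geodesic boundary and volume at most $\vol M$ \cite[Propositions 6.1 and 6.2]{CDS}.
\end{enumerate}

\begin{theorem}\label{closed}
A closed, orientable hyperbolic $3$-manifold $M$ of volume at most $\voct/2$ satisfies $\dim H_1(M;\FF_2)\le4$.
\end{theorem}

\begin{proof}
Suppose that $\dim H_1(M)\ge5$. By (a), $\pi_1(M)$ has a non-free subgroup of rank at most $3$. Its image in $H_1(M)$ lies in a subspace of codimension $2$. The corresponding four-sheeted cover $M'$ has a fundamental group that is not $3$-free, and $\Hg(M')\ge\dim H_1(M')\ge7$ by (b). We obtain a contradiction by showing that $\vol M'>2\voct$.

Let $S\subset M'$ be given by (c) and (d). In the first alternative of (d), apply Proposition \ref{ast}. Otherwise $S$ cuts $M'$ into an acylindrical piece $Y$ and a piece $V$ with empty guts. By (e) it suffices to show that $Y$, with its totally geodesic boundary metric, has volume greater than $2\voct$. If $S$ has genus at least $3$, this is Theorem \ref{miyamoto}(2). If $S$ has genus $2$, then $\dim H_1(V)\le3$ by Lemma \ref{book}, and the image of $H_1(S)$ in $H_1(Y)$ has dimension $2$ by duality. The Mayer--Vietoris sequence gives $\dim H_1(Y)\ge7+2-3=6$. So $\Hg(Y)\ge6$, and Theorem \ref{main} applies.
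\end{proof}

\end{document}
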